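\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Poisson Concentration for \\ Ultra Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aravinda, Marsiglietti and Melbourne that ultra
log-concave distributions obey the Poisson tail bounds. The proof rests on one identity for the
generating function, in which all terms have the same sign. It uses no localization, crossing
argument, stochastic order or coupling. The same computation gives an exact formula for the gap
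between the mean and the variance.
\end{abstract}

\section{Introduction}

Let $X$ be a random variable with values in $\N=\{0,1,2,\dots\}$ and mass function $p$. One calls
$X$ ultra log-concave when its support is a set of consecutive integers and
\begin{equation}\label{ulc}
n\,p(n)^2 \geq (n+1)\,p(n-1)\,p(n+1), \qquad n \geq 1.
\end{equation}
Poisson laws satisfy \eqref{ulc} with equality. Binomial laws also belong to the class, and so do
the normalized intrinsic volumes of a convex body \cite{Ch,Mc}, whose concentration was studied in
\cite{LMNPT}.

The purpose of this article is to simplify the proof of the main result of \cite{AMM}. That result
is stated in terms of the Bennett function
$$ h(u) = \frac{2}{u^2}\big((1+u)\log(1+u)-u\big), \qquad u \geq -1, $$
with the values $h(0)=1$ and $h(-1)=2$ given by continuity. We write $\lambda=\E[X]$ throughout, and
we leave aside the trivial case $\lambda=0$, in which $X=0$ almost surely.

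\begin{theo}[{\cite[Theorem 1.1]{AMM}}]\label{concentration}
Every ultra log-concave random variable $X$ with mean $\lambda$ satisfies
$$ \P(X \geq \lambda+t) \leq e^{-\frac{t^2}{2\lambda}h(\frac{t}{\lambda})}
\qquad \text{for } t \geq 0, $$
and
$$ \P(X \leq \lambda-t) \leq e^{-\frac{t^2}{2\lambda}h(-\frac{t}{\lambda})}
\qquad \text{for } 0 \leq t \leq \lambda. $$
\end{theo}

Taylor's formula gives $h(u)=\int_0^1 \frac{2(1-s)}{1+su}\,ds$, so $h(u)\geq 1/(1+u)$ for $u\geq0$
and $h(u)\geq1$ for $-1\leq u\leq0$. As $X\geq 0$, the theorem has the following consequence, also
from \cite{AMM}.

\begin{coro}\label{bound}
With $X$ as above and any $t\geq0$,
$$ \P(X \geq \lambda+t) \leq e^{-\frac{t^2}{2(\lambda+t)}}, \qquad
\P(X \leq \lambda-t) \leq e^{-\frac{t^2}{2\lambda}}. $$
\end{coro}

The proofs of Theorem \ref{concentration} that we know of, and ours, apply Markov's inequality to a
bound on the generating function $G(z)=\E[z^X]$. They differ in how that bound is reached. In
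\cite{AMM}, localization reduces it to truncated Poisson laws, which are then handled by a
convolution theorem. Chen and Wang \cite{CW} derive it, in any dimension and for downward closed
supports, from a modified log-Sobolev inequality. It also follows from Gurvits' theorem that $G$ is
log-concave (\cite{Gu}, see also \cite[Theorem 11]{HNT}).

The simplest earlier proof known to us is that of Marsiglietti and Melbourne \cite{MM}, which builds
on Whitt \cite{Wh} (see also \cite{Yu}). One introduces the Poisson law with mean $\lambda$, shows
that its mass function crosses $p$ at most twice, and rules out the cases of no crossing and of a
single crossing. One then subtracts from a convex test function its chord through the two crossing
points. This gives domination in the convex order, which is more than the theorem needs.

Closest to our argument is the route through size biasing. Daly \cite[Section 2]{Da} notes that
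\eqref{ulc} compares the size-biased variable $X^*$ with $X+1$ in the likelihood ratio order, hence
in the stochastic order. He deduces the tail bounds from the latter by interpolating between $X$ and
a Poisson variable. The stochastic order also provides a coupling with $X^*\leq X+1$. From such a
coupling Arratia and Baxendale \cite[Section 4]{AB}, refining \cite{GG}, obtain the same bounds by
integrating a differential inequality.

We use the differential inequality of \cite{AB}, but we read it off directly from the coefficients
of $G$. With
\begin{equation}\label{D}
q(n)=(n+1)p(n+1), \qquad D(m,n)=q(m)p(n)-q(n)p(m),
\end{equation}
condition \eqref{ulc} says that $D(n-1,n)\geq0$, and multiplying two series gives
$$ \lambda G(z)-G'(z)=\sum_{m<n}D(m,n)\,(z^n-z^m). $$
This one line takes the place of the stochastic orders and the coupling in \cite{Da,AB}, and of the
comparison law, the count of crossings and the chord in \cite{MM}. It applies to every support,
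finite or infinite, whether or not it contains $0$. The device behind it is the classical
symmetrization that proves Chebyshev's sum inequality \cite[Section 2.17]{HLP}. Johnson \cite{Jo}
applied that inequality to the monotone ratio $q/p$ in his work on maximum entropy. Our
contribution is the short route to the theorem, not these ingredients.

The same computation turns the variance bound of \cite{AMM} into an identity.

\begin{prop}\label{var}
If $X$ is ultra log-concave with mean $\lambda$, then
$$ \lambda-\Var(X)=\sum_{m<n}(n-m)\,D(m,n)\geq0, $$
and $\Var(X)=\lambda$ exactly when $X$ is Poisson.
\end{prop}

Section 2 contains the proofs of Theorem \ref{concentration} and Proposition \ref{var}, which rely
on none of the works cited above. Section 3 recalls the application to intrinsic volumes.

\section{Proofs of Theorem \ref{concentration} and Proposition \ref{var}}

Both tails come from the next bound, which is the key lemma of \cite{AMM}. We use the convention
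$0^0=1$.

\begin{lem}\label{main}
If $X$ is ultra log-concave with mean $\lambda$, then $\E[z^X]\leq e^{\lambda(z-1)}$ for every
$z\geq0$.
\end{lem}

\begin{proof}
Let $q$ and $D$ be as in \eqref{D}. By \eqref{ulc}, the ratio $q/p$ is non-increasing on the support
of $X$. So either the support is finite or $p(n+1)/p(n)=O(1/n)$, and $G(z)=\sum_n p(n)z^n$ converges
absolutely for all $z$. Moreover,
$$ D(m,n)\geq0 \qquad \text{for all } m<n. $$
This is clear if $q(n)p(m)=0$. Otherwise $m$ and $n+1$, hence also $n$, lie in the support, and the
claim is that $q(m)/p(m)\geq q(n)/p(n)$.

We have $\sum_n p(n)=1$, $\sum_m q(m)=\lambda$ and $\sum_m q(m)z^m=G'(z)$. Pairing the terms $(m,n)$
and $(n,m)$ of an absolutely convergent double series, we get
\begin{equation}\label{identity}
\lambda G(z)-G'(z)=\sum_{m,n}q(m)p(n)\,(z^n-z^m)=\sum_{m<n}D(m,n)\,(z^n-z^m).
\end{equation}
Each term of the last sum is $\leq0$ for $0\leq z\leq1$ and $\geq0$ for $z\geq1$. Thus
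$e^{-\lambda z}G(z)$, whose derivative is $-e^{-\lambda z}(\lambda G(z)-G'(z))$, is non-decreasing
on $[0,1]$ and non-increasing on $[1,\infty)$. It is therefore at most its value at $z=1$, which is
$e^{-\lambda}$.
\end{proof}

The remaining step is Chernoff's argument, carried out for the two tails at once.

\begin{proof}[Proof of Theorem \ref{concentration}]
For the upper tail put $u=t/\lambda$, and for the lower tail put $u=-t/\lambda$. Let $z=1+u\geq0$,
and let $A$ be the event to be estimated. Then $A=\{X\geq\lambda z\}$ with $z\geq1$, or
$A=\{X\leq\lambda z\}$ with $z\leq1$. In both cases $z^X\geq z^{\lambda z}>0$ on $A$. By Markov's
inequality and Lemma \ref{main},
\[
\P(A)\leq z^{-\lambda z}\,e^{\lambda(z-1)}
= e^{-\lambda((1+u)\log(1+u)-u)}
= e^{-\frac{t^2}{2\lambda}h(u)}. \qedhere
\]
\end{proof}

For the variance, we repeat \eqref{identity} with $n$ in place of $z^n$.

\begin{proof}[Proof of Proposition \ref{var}]
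Since $\sum_m m\,q(m)=\E[X(X-1)]$,
$$ \lambda-\Var(X)=\lambda^2-\E[X(X-1)]=\sum_{m,n}q(m)p(n)\,(n-m)=\sum_{m<n}(n-m)\,D(m,n). $$
All terms of the last sum are non-negative. If they all vanish, then $q(m)p(n)=q(n)p(m)$ for all $m$
and $n$. Summing over $m$ gives $\lambda p(n)=(n+1)p(n+1)$, so $X$ is Poisson. Conversely, a Poisson
variable has variance equal to its mean.
\end{proof}

\section{Concentration for intrinsic volumes}

We close by recalling from \cite{AMM} how the geometric application follows. Let $K\subset\R^d$ be a
compact convex set with non-empty interior. Its intrinsic volumes $V_0(K),\dots,V_d(K)$ are the
positive numbers determined by Steiner's formula
$$ \mathrm{Vol}(K+rB)=\sum_{j=0}^d\kappa_{d-j}\,V_j(K)\,r^{d-j}, \qquad r\geq0, $$
where $B$ is the Euclidean unit ball of $\R^d$ and $\kappa_j$ is the volume of the unit ball of
$\R^j$. Following \cite{LMNPT}, let $Z_K$ take the value $j\in\{0,\dots,d\}$ with probability
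proportional to $V_j(K)$. Chevet \cite{Ch} and McMullen \cite{Mc} proved that
$$ j\,V_j(K)^2\geq(j+1)\,V_{j-1}(K)\,V_{j+1}(K), \qquad 1\leq j\leq d-1, $$
so $Z_K$ is ultra log-concave.

\begin{coro}[\cite{AMM}]
For every $t\geq0$,
$$ \P\big(|Z_K-\E[Z_K]|\geq t\sqrt d\,\big)\leq2e^{-t^2/2}. $$
\end{coro}

\begin{proof}
Put $\lambda=\E[Z_K]\leq d$ and $s=t\sqrt d$. Corollary \ref{bound} bounds the lower tail by
$e^{-s^2/(2d)}=e^{-t^2/2}$. It gives the same bound for the upper tail when $\lambda+s\leq d$. When
$\lambda+s>d$, the upper tail has probability $0$.
\end{proof}

\end{document}
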